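# Time Development of Non-Adiabatic Born–Oppenheimer Wave Functions for Gaps of Any Size in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the exponentially small non-adiabatic part of a molecular wave packet, uniformly for all times. The number of nuclear coordinates is arbitrary and the electronic gap need not be small. The nuclear speed is large, but fixed in the Born–Oppenheimer limit.

We first find the late terms of the Born–Oppenheimer series, and then sum the series with an error exponentially smaller than the transition. The non-adiabatic wave is the analytic continuation of the incident wave around a complex crossing point. It is switched on by an error function of a space-time variable.

The conjugate crossing point contributes a transient, whose size is decided by the sign of an explicit constant. For one sign, Berry's universal transition history holds. For the other it fails by an exponentially large factor. The sign changes when the direction of the transition is reversed.

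## 1. Introduction

We consider the molecular Schrödinger equation

$$i\varepsilon^2\partial_t\psi=\Big(-\frac{\varepsilon^4}{2}\Delta+h(x)\Big)\psi\qquad\text{in }L^2(\mathbb R^d,\mathbb C^m),\tag{1.1}$$

where the electronic Hamiltonian $h(x)$ is a Hermitian matrix. Hagedorn and Joye [1] computed the exponentially small non-adiabatic wave for $d=1$, for a sufficiently small gap, and in the limit $t\to\infty$. Here we compute it for every $d$, without a small gap, and at every time.

The general results are Theorems 4.1, 5.1, 6.2 and 6.3. We begin with an example. Let $d=2$ and

$$h(x)=\begin{pmatrix}\tanh x_1&\delta+x_2\operatorname{sech}^2x_1\\ \delta+x_2\operatorname{sech}^2x_1&-\tanh x_1\end{pmatrix},\qquad\delta>0\ \text{arbitrary}.\tag{1.2}$$

Nuclei moving in the direction $\omega=(1,0)$ along the first axis pass at distance $\delta$ from a conical intersection. In the remote past, let the electrons occupy one level, and let the nuclei be in the free Gaussian state

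$$G(t,x)=\frac{(\det\operatorname{Re}Q)^{1/4}}{(\pi\varepsilon^2)^{d/4}(\det A)^{1/2}}\exp\frac{i}{\varepsilon^2}\Big(v\,\omega\cdot x-\frac{v^2t}{2}+\frac i2\,y\cdot QA^{-1}y\Big).\tag{1.3}$$

Here $y=x-vt\omega$, $A=I+itQ$, and $Q$ is a complex symmetric matrix with $\operatorname{Re}Q>0$. We fix a sufficiently large speed $v$, put $\hbar=v\varepsilon^2$, and let $\varepsilon\to0$.

Let $\Psi_N$ be the Born–Oppenheimer series truncated at the optimal order $N\approx\chi^*/\hbar$. We prove that, in $L^2$ and uniformly for $t\in\mathbb R$,

$$\psi=\Psi_N+\frac12\operatorname{erfc}\Big(\frac{i\sigma(\chi_+(t,x)-\chi^*)}{\sqrt{2\hbar\chi^*}}\Big)\Psi^{\rm tr}+\Psi_N^-+O\big(\varepsilon e^{-\alpha^*/\hbar}\big).\tag{1.4}$$

The sign $\sigma$ is $+1$ for a transition upward and $-1$ for a transition downward. The function $\chi_+$ is a complex classical action, and $\chi^*>0$ is its value at the center of the transition. The transmitted wave $\Psi^{\rm tr}$ is, to leading order, a Gaussian on the other level. Its norm is $(c^*+O(\varepsilon))e^{-\alpha^*/\hbar}$ with $c^*>0$. For (1.2) with $Q=I$,

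$$\alpha^*=\pi\big(\sqrt{1+\delta^2}-1\big)-\frac{\pi^2\delta^2}{2v}+o(1/v).$$

The first term is the Landau–Dykhne exponent for classical nuclei. The second arises because the side of the packet nearer the intersection makes the transition more readily.

The term $\Psi_N^-$ is an explicit transient, produced by the complex conjugate crossing point. When the nuclei are classical, the two crossing points are equally far from the real axis and this term is negligible. Quantum nuclei break that symmetry. In the example, $\Psi_N^-$ is exponentially smaller than $\Psi^{\rm tr}$ for the downward transition, so the error function describes the whole history. For the upward transition it is exponentially larger than $\Psi^{\rm tr}$ during the passage, and no nearby truncation order removes it.

**Remarks**

1. The large speed replaces the small gap of [1], and we assume analyticity in cones at infinity instead of a strip. Thus our theorems do not contain those of [1]. Small speeds are not treated.
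2. The reference state in (1.4) is the truncated series, as in [3, 4]. We do not study the superadiabatic projections of [6].

Section 2 states the hypotheses, and Section 3 constructs the formal solutions. Section 4 determines their late terms. Section 5 converts this information into exact solutions, and Section 6 proves (1.4) and the statements about the transient. Proofs of the lemmas are collected in Section 7.

For classical nuclei, the transition amplitude was established by Joye, Kunz and Pfister [2]. The error function history was discovered by Berry [3] and proved by Hagedorn and Joye [4] and by Betz and Teufel [5].

For (1.1), exponential upper bounds are known in all dimensions [8, 9]. Transitions of order one through gaps that shrink with $\varepsilon$ are also understood; see [10] and its references. The published leading asymptotics for a fixed gap [1, 11] separate variables and are confined to $d=1$ and to scattering. Betz, Goddard and Teufel [6] obtained a transition history for $d=1$ by partly heuristic arguments, and [7] develops related formulas for $d>1$. We know of no published proof of a transition history for (1.1), even for $d=1$.

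Several of our tools are classical. Complex trajectories that change surface at a crossing go back to Landau and to Miller and George [12]. The Airy ansatz at a fold is that of [13], and its use to locate Borel singularities follows the one-dimensional theory [14]. The summation of late terms is due to Dingle [15] and Berry [3], and was applied formally to partial differential equations in [16]. The main new tool is Lemma 3.1. It propagates bounds on late terms with an arbitrarily small loss in their exponential rate, although the nuclear kinetic energy costs two derivatives at each step.

## 2. Hypotheses on the Electronic Hamiltonian

Fix a unit vector $\omega\in\mathbb R^d$. Dot products are bilinear, and $\langle s\rangle=(1+|s|^2)^{1/2}$.

**H1.** The function $h$ is continuous and Hermitian on $\mathbb R^d$. It is holomorphic on a conjugation invariant domain $\mathcal U\subset\mathbb C^d$ that contains the line $\mathbb R\omega$ and two cones
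$$\{s\omega+y:\ \pm s>s_1,\ y\in\mathbb C^d,\ |y|<c_1|s|\}.$$
In these cones $\|h(s\omega+y)-h(\pm\infty)\|\le C|s|^{-1-\nu}$, where $0<\nu<1$.

We fix any self-adjoint extension of the operator in (1.1) from $C_0^\infty$.

**H2.** The matrix $h(s\omega)$ has two eigenvalues $e_1,e_2$ that are simple for all $s\in[-\infty,\infty]$.

The initial level is $e_1$, and it may be the upper or the lower one. Let $\phi$ be a unit eigenvector of $h(-\infty)$ for $e_1(-\infty)$. Define the sign $\sigma$ and the natural time $\tau$ by
$$\sigma=\operatorname{sign}(e_2-e_1),\qquad\tau(s)=\sigma\int_0^s(e_2-e_1)(s'\omega)\,ds'.$$

**H3.** For a suitable origin on the line, there are $0<\gamma<\Lambda_0$ such that the inverse function $s(\tau)$ and the two eigenvalues continue holomorphically to
$$\Sigma=\{|\operatorname{Im}\tau|<\Lambda_0\}\setminus\{iu:\ u\in\mathbb R,\ |u|\ge\gamma\},$$
with $s(\tau)\omega\in\mathcal U$. As $\tau\to\pm i\sigma\gamma$, the function $s(\tau)$ tends to a point $s_\pm$ with $s_\pm\omega\in\mathcal U$. The function $(e_2-e_1)^2(s\omega)$ has a simple zero there.

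**H4.** Every other eigenvalue $e'$ satisfies $|e'-e_1|>|e_2-e_1|$ at the points $s(\tau)\omega$ with $\tau\in\Sigma$, at $s_\pm\omega$, and at $\pm\infty$.

**Remarks**

i) H3 says that, in natural time, the singularities nearest the real axis are one pair of generic crossing points. A condition of this kind is needed already for classical nuclei [2, 5]. It concerns only the straight line.

ii) H4 is empty when $m=2$.

iii) Section 7 verifies the hypotheses for (1.2), for every $\delta>0$. The case $d=1$, $\delta=1$ is equivalent to the model simulated in [1].

## 3. Formal Solutions

Put
$$\mu=1/v,\qquad\mu'=\mu^{1-\nu},\qquad s=vt,\qquad\hbar=v\varepsilon^2,\qquad z=A^{-1}y.$$
Substituting $\psi=G\,f(s,z)$, with $f$ holomorphic in $z$, turns (1.1) into

$$Lf:=i\hbar\partial_sf+\frac{\hbar^2}{2}\nabla\cdot M\nabla f-Hf=0,\qquad M=\mu^2A^{-2},\quad H=h(s\omega+Az).\tag{3.1}$$

We use $s$ and $\tau$ interchangeably as coordinates. For small $\rho>0$, set $\Lambda_1=(\gamma+\Lambda_0)/2$ and
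$$\mathcal N_\rho=\{|\operatorname{Re}\tau|\le\rho,\ |\operatorname{Im}\tau|\ge\gamma-\rho\},\qquad\Omega_\rho=\{|\operatorname{Im}\tau|<\Lambda_1\}\setminus\mathcal N_\rho .$$
Let $w=(1+|\operatorname{Re}\tau|)^{-1-\nu}$. Since $\operatorname{Re}Q>0$, we have $\|A^{-1}\|\le C\langle\mu s\rangle^{-1}$. Hence, on $\Omega_\rho$ and for $z$ in a fixed small ball,

$$M=O(\mu'w),\qquad H-h(\pm\infty)=O(w)\quad\text{for }\pm\operatorname{Re}\tau\ge0.\tag{3.2}$$

By Cauchy's inequalities, all derivatives of $H$ are $O(w)$.

We work in a ball $|z|<r$, whose radius we decrease finitely many times. Then we take $\mu$ small, depending on $r$. Finally we let $\hbar\to0$ with $\mu$ fixed. Constants in bounds that display $r$ or $\mu$ are independent of them. The letter $c'$ denotes a positive constant independent of $r$ and $\mu$. A series $\sum\hbar^na_n$ is called *Gevrey* if $|a_n|\le Cn!\,c'^{-n}$, where $C$ may depend on $r$ and $\mu$.

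### 3.1 Phases and Amplitudes

We continue all functions from $s=-\infty$ within $\Omega_\rho$, and we also allow up to two turns on a fixed small circle $|s-s_\pm|=\rho_0$. Let $e(s,z)$ be the eigenvalue of $H$ obtained in this way from $e_1$. Each turn exchanges $e_1$ and $e_2$.

By (3.2) and the integrability of $w$, Picard iteration solves

$$\dot Z=M\Pi,\qquad\dot\Pi=-\nabla e(s,Z),\qquad(Z,\Pi)\to(q,0)\ \text{ as }s\to-\infty,\tag{3.3}$$

holomorphically in $(s,q)$, with $Z=q+O(\mu')$ and $\Pi=O(1)$. So $(s,q)$ are coordinates. The method of characteristics gives a holomorphic function $\Theta(s,z)$ with $\nabla\Theta=\Pi$ and

$$\partial_s\Theta+\tfrac12\nabla\Theta\cdot M\nabla\Theta+e=0,\qquad\Theta+e_1(-\infty)s\to0\ \text{ as }s\to-\infty.\tag{3.4}$$

Its $z$-derivatives are bounded, and $\partial_s\Theta(s,0)=-e(s,0)+O(\mu'w)$.

Write $\mathcal P=e^{-i\Theta/\hbar}Le^{i\Theta/\hbar}=p_0+\hbar p_1+\hbar^2p_2$, where
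$$p_0=e-H,\qquad p_1=i\big(\partial_s+M\nabla\Theta\cdot\nabla+\tfrac12(\nabla\cdot M\nabla\Theta)\big),\qquad p_2=\tfrac12\nabla\cdot M\nabla .$$
A formal solution $e^{i\Theta/\hbar}\sum\hbar^na_n$ must satisfy

$$(\mathcal Pa)_n:=p_0a_n+p_1a_{n-1}+p_2a_{n-2}=0.\tag{3.5}$$

Let $P$ be the eigenprojection of $e$ along a trajectory. Let $\mathcal W$ solve $\dot{\mathcal W}=[\dot P,P]\mathcal W$ with $\mathcal W(-\infty)=I$, and let $\mathcal J=\det\partial_qZ$. Write
$$a_n=\mathcal J^{-1/2}\mathcal Wu_n,\qquad u_n=u_n^\parallel+u_n^\perp,\qquad u_n^\parallel\in\mathbb C\phi,\quad u_n^\perp\perp\phi .$$
In the coordinates $(\tau,q)$, equation (3.5) becomes

$$\begin{aligned}u_n^\perp&=\varpi\,\partial_\tau u_{n-1}^\perp+k_1u_{n-1}^\parallel+\mathcal D_1u_{n-2},\\ \partial_\tau u_n^\parallel&=k_2u_n^\perp+\mathcal D_2u_{n-1}.\end{aligned}\tag{3.6}$$

Here $k_j=O(w)$, and the $\mathcal D_j$ are second order operators in $q$ with coefficients $O(\mu'w)$. The matrix $\varpi$ is the restriction of $i\,\tau'(s)\mathcal W^{-1}(H-e)^{-1}\mathcal W$ to $\phi^\perp$, and it is bounded. On the first sheet, H4 shows that its spectral radius is at most $1$ when $q=0$ and $\mu=0$.

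The *Born–Oppenheimer series* $a$ is the solution with $u_0=\phi$ and $u_n^\parallel(-\infty)=0$ for $n\ge1$. By induction, $u_n^\parallel=O(1)$ and $u_n^\perp=O(w)$ for each $n$.

### 3.2 Continuation Around the Crossing Points

Consider the loop based at $0$ that follows the imaginary $\tau$-axis toward $s_\pm$, turns once around that point, and returns. We orient it clockwise if it lies in $\operatorname{Im}\tau>0$, and counterclockwise otherwise.

Continuing $(\Theta,a)$ along this loop gives a formal solution $(\Theta_\pm,b^\pm)$ associated with $e_2$. Its leading amplitude $b_0^\pm$ is an eigenvector for $e_2$, bounded away from zero. Define $\chi_\pm=i(\Theta-\Theta_\pm)$ and $C_\pm=\pm\sigma/(2\pi i)$. Then $e^{i\Theta_\pm/\hbar}=e^{i\Theta/\hbar}e^{-\chi_\pm/\hbar}$, and integration of (3.4) gives

$$\chi_\pm=\pm\gamma+i\sigma\tau+O(|z|+\mu')\qquad\text{on }\Omega_\rho.\tag{3.7}$$

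The next lemma supplies all our estimates on the coefficients. Let $\Gamma$ be an oriented segment, a horizontal half-line, or the real line in the $\tau$-plane. Let $\tau_*$ be its initial point, which may be $-\infty$. For $l>0$, put $D=l-\operatorname{dist}(\tau,\Gamma)$ and $U=\{D>0\}$.

**Lemma 3.1.** *Suppose the coefficients of (3.6) have the above properties on a tube slightly wider than $U$. Let $\varpi_0\ge1$ bound the spectral radius of $\varpi$ at $q=0$, $\mu=0$. Let $u_n$, $n\ge1$, be holomorphic on $U\times\{|q|<2r\}$, with $u_n^\parallel$ and $u_n^\perp/w$ bounded for each $n$. Assume that, for large $n$,*

*a) both equations (3.6) hold up to errors at most $C_0\,w\,n!\,(\varpi_0/D)^n$;*

*b) $|u_n^\parallel(\tau_*,q)|\le C_0\,n!\,(\varpi_0/l)^n$.*

*Given $l'<l$, if $r$ and then $\mu$ are small enough, we have*
$$|u_n^\parallel|+|u_n^\perp|/w\le C\,n!\,(\varpi_0/l')^n$$
*for $|q|\le r$ and $\tau$ within a distance of $\Gamma$ that depends only on $l$ and $l'$.*

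*When $\Gamma=\mathbb R$, it is enough that the assumptions hold outside $\mathcal N_{\rho/2}$, provided $|u_n|\le C_0\,n!\,(\varpi_0/D)^n$ on $U\cap\mathcal N_\rho\setminus\mathcal N_{\rho/2}$.*

**Corollary 3.2.** *The series $a$ and $b^\pm$ are Gevrey on $\Omega_\rho$ and on the circles $|s-s_\pm|=\rho_0$. Their components $u_n^\perp$ satisfy the Gevrey bounds with an extra factor $w$.*

**Proof.** Apply Lemma 3.1 along finitely many chains of thin tubes, starting with the real axis and using local branches of $\tau$ on the circles. The conclusion for each tube gives assumption b) for the next. ∎

Near a crossing point we use the Airy series
$$U_1(x)=\sum_n\frac{(1/6)_n(5/6)_n}{n!}x^n,\qquad U_2(x)=\sum_n\frac{(-1/6)_n(7/6)_n}{n!}x^n .$$

**Lemma 3.3.** *Near $(s_\pm,0)$ we have $\chi_\pm=\frac43\xi^3$, where $\xi^2$ is holomorphic in $(s,z)$ and vanishes simply on the crossing set. There are Gevrey series $X,Y$, holomorphic for $|s-s_\pm|\le\rho_0$ and $|z|<r$, such that*

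$$\begin{aligned}a&=\xi^{-1/2}\big(X\,U_1(\hbar/\chi_\pm)+\xi Y\,U_2(\hbar/\chi_\pm)\big),\\ 2\pi C_\pm b^\pm&=\xi^{-1/2}\big(X\,U_1(-\hbar/\chi_\pm)-\xi Y\,U_2(-\hbar/\chi_\pm)\big).\end{aligned}\tag{3.8}$$

## 4. Late Terms of the Born–Oppenheimer Series

For a series $b$, write $\hat b(u)=\sum b_nu^n/n!$. We now fix three constants, independently of $r$ and $\mu$.

- Choose $c_0>0$ so that $\hat X$ and $\hat Y$ converge for $|u|\le c_0$.
- Choose $\rho<\min(c_0/16,\ \gamma/4,\ \Lambda_1-\gamma)$ so small that $s(\tau)$ lies in the discs of Lemma 3.3 whenever $|\tau\mp i\gamma|\le2\rho$.
- Choose $c<\rho/8$ so that $\hat b^\pm$ converge for $|u|\le2c$ over $\Omega_{\rho/2}$.

Put $\Lambda=\gamma+c/2$, $\Lambda'=\gamma+c/4$ and $D=\Lambda-|\operatorname{Im}\tau|$. By (3.7), on $\Omega_{\rho/2}$,

$$|\chi_\pm|>2c,\qquad\pm\operatorname{Re}\chi_\pm+c\ge D+c/4.\tag{4.1}$$

Define

$$\tilde a_n^\pm=C_\pm\,n!\int_0^{\pm c}\frac{\hat b^\pm(u)\,du}{(\chi_\pm+u)^{n+1}},\qquad\tilde a_n=\tilde a_n^++\tilde a_n^-.\tag{4.2}$$

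**Theorem 4.1.** *Assume H1–H4 and let $v$ be sufficiently large. For real $s$ and $|z|<r$,*
$$a_n-\tilde a_n=O\big(n!\,\Lambda'^{-n}\big),\qquad p_0(a_n-\tilde a_n)=O\big(w\,n!\,\Lambda'^{-n}\big).$$
*In particular, near $s=0$ the series diverges, and*
$$a_n=\sum_\pm C_\pm\frac{(n-1)!}{\chi_\pm^{\,n}}\big(b_0^\pm+O(1/n)\big).$$

The proof needs two lemmas. The first shows that $\tilde a$ nearly solves the recursion. The second proves the theorem near the crossing points.

**Lemma 4.2.** *Let $k$ be holomorphic near the segment $\chi_\pm+[0,\pm c]$, and put $I[k]=\int_0^{\pm c}\hat b^\pm(u)k(\chi_\pm+u)\,du$. With the operators $p_j$ of the first sheet,*
$$\big|p_0I[k'']-p_1I[k']+p_2I[k]\big|\le Cw\,\big(|k|+|k'|\big)(\chi_\pm\pm c).$$

**Lemma 4.3.** *On $\{D>0\}\cap\mathcal N_\rho\setminus\mathcal N_{\rho/2}$ we have $|a_n-\tilde a_n|\le Cn!\,D^{-n}$.*

**Proof of Theorem 4.1.** Take $k(\zeta)=(n-2)!\,\zeta^{1-n}$ in Lemma 4.2. By (4.1),

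$$(\mathcal P\tilde a)_n=O\big(w\,n!\,(D+c/4)^{-n}\big).\tag{4.3}$$

So $a-\tilde a$ satisfies (3.6) up to errors $O(w\,n!\,D^{-n})$. The margin $c/4$ absorbs the shift of the index in the second equation.

For fixed $n\ge1$, (3.7) gives $\tilde a_n=O(w)$. Hence $a_n-\tilde a_n$ has the boundedness required in Lemma 3.1, and it vanishes at $-\infty$. By Lemma 4.3, the last part of Lemma 3.1 applies with $\Gamma=\mathbb R$, $l=\Lambda$, $l'=\Lambda'$ and $\varpi_0=1$. This proves the two bounds.

Near $s=0$ we have $|\chi_\pm|<\Lambda'$, and Laplace's method applied to (4.2) gives the last formula. ∎

## 5. Exact Solutions for All Times

For $p\ge2$ and $\operatorname{Re}Z\ne0$, define
$$\mathcal R_p(Z)=(p-1)!\,e^{-Z}\int_{\operatorname{Re}Z-i\sigma\infty}^Ze^WW^{-p}\,dW .$$
Integration by parts and a direct estimate give

$$\mathcal R_p=(p-1)!\,Z^{-p}+\mathcal R_{p+1},\qquad\mathcal R_p'=-\mathcal R_{p+1},\qquad|\mathcal R_p|\le\pi(p-1)!\,|\operatorname{Re}Z|^{1-p}.\tag{5.1}$$

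If $\operatorname{Re}Z<0$, rotation of the contour gives

$$\mathcal R_p(Z)=(p-1)!\int_0^\infty e^{-u}(Z-u)^{-p}\,du.\tag{5.2}$$

If $\operatorname{Re}Z>0$, Hankel's formula shows that $e^Z\mathcal R_p(Z)$ passes from $0$ to $2\pi i\sigma$ as $\sigma\operatorname{Im}Z$ goes from $-\infty$ to $\infty$.

We sum the tails of the two series (4.2) by setting
$$F_N^\pm=\frac{C_\pm}{\hbar}\int_0^{\pm c}\hat b^\pm(u)\,\mathcal R_{N+1}\Big(\frac{\chi_\pm+u}{\hbar}\Big)du .$$
By (5.1), $F_N^\pm=\hbar^N\tilde a_N^\pm+F_{N+1}^\pm$.

Let $\eta=y/\langle t\rangle$, so that $|\eta|$ and $|z|$ are comparable. Let $\kappa(\eta)$ be a smooth cutoff, equal to $1$ near $0$ and supported in a ball where $|z|<r/2$. Define

$$\Psi_N=\kappa Ge^{i\Theta/\hbar}\sum_{n<N}\hbar^na_n,\qquad\Psi_N^\pm=\kappa Ge^{i\Theta/\hbar}F_N^\pm,$$

$$\Psi^{\rm tr}=\kappa Ge^{i\Theta_+/\hbar}\,\frac1\hbar\int_0^ce^{-u/\hbar}\,\hat b^+(u)\,du.$$

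We specify the incoming state by

$$\limsup_{t\to-\infty}\big\|\psi(t)-e^{-ie_1(-\infty)t/\varepsilon^2}G(t)\phi\big\|\le e^{-2\gamma/\hbar}.\tag{5.3}$$

This includes the usual scattering solution whenever it exists. We allow a tolerance because no decay is assumed outside the cones.

**Theorem 5.1.** *Assume H1–H4. There are $v_0$, $\gamma'>\gamma$ and $c_2>0$ such that the following holds for each $v>v_0$ and all small $\varepsilon$. Solutions of (1.1) that satisfy (5.3) exist. For each of them, and each $N$ with $|N\hbar-\gamma|\le c_2$,*

$$\sup_{t\in\mathbb R}\big\|\psi-\Psi_N-\Psi_N^+-\Psi_N^-\big\|\le Ce^{-\gamma'/\hbar}.\tag{5.4}$$

*If $P_1$ is the eigenprojection of $h(+\infty)$ for $e_1(+\infty)$, then*

$$\limsup_{t\to\infty}\big\|(I-P_1)\psi(t)-\Psi^{\rm tr}(t)\big\|\le Ce^{-\gamma'/\hbar}.\tag{5.5}$$

**Proof.** Let $F=\sum_{n<N}\hbar^na_n+F_N^++F_N^-$ and $d_n=a_n-\tilde a_n$. Apply Lemma 4.2 with $k=\mathcal R_{N-1}(\cdot/\hbar)$. By (5.1) and (4.1), for real $s$,
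$$p_0F_N^\pm+\hbar p_1F_{N-1}^\pm+\hbar^2p_2F_{N-2}^\pm=O\big(w\,N!\,(\hbar/\Lambda')^N\big).$$
Combining this with (3.5), we obtain
$$\mathcal PF=\hbar^N(p_1d_{N-1}+p_2d_{N-2})+\hbar^{N+1}p_2d_{N-1}+O\big(w\,N!\,(\hbar/\Lambda')^N\big).$$
The first parenthesis equals $-p_0d_N-(\mathcal P\tilde a)_N$. Theorem 4.1, (4.3) and Cauchy's inequalities in $z$ therefore give $\mathcal PF=O(w\,N!\,(\hbar/\Lambda')^N)$.

At $N\hbar=\gamma$, Stirling's formula gives the exponential rate $\gamma+\gamma\log(\Lambda'/\gamma)>\gamma$. So there are $c_2>0$ and $\gamma''>\gamma$, independent of $\mu$, such that

$$\mathcal PF=O\big(w\,e^{-\gamma''/\hbar}\big)\qquad\text{for }|N\hbar-\gamma|\le c_2.\tag{5.6}$$

The same bounds show that $F$ and $\nabla F$ grow at most like a power of $1/\hbar$.

For real $t$ and $x$, we have $\operatorname{Re}(y\cdot QA^{-1}y)=\bar z\cdot(\operatorname{Re}Q)z$ and $\operatorname{Im}\Theta=O(|z|+\mu')$. Hence

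$$\big|Ge^{i\Theta/\hbar}\big|\le C(\varepsilon\langle t\rangle)^{-d/2}\exp\Big(-\frac{c'|\eta|^2/\mu-C\mu'}{\hbar}\Big).\tag{5.7}$$

Put $\Psi=\kappa Ge^{i\Theta/\hbar}F$. The terms in its residual that differentiate $\kappa$ contain $\nabla_x\kappa\cdot\nabla_x$, $\Delta_x\kappa$, or
$$\big(\partial_t+(v\omega+iQA^{-1}y)\cdot\nabla_x\big)\eta=\Big(iQA^{-1}-\frac{t}{\langle t\rangle^2}\Big)\eta .$$
Each carries a factor $O(\langle t\rangle^{-2})$; for the last one, use $itQA^{-1}=I-A^{-1}$. These terms are supported away from $\eta=0$, where (5.7) makes them smaller than $e^{-3\gamma/\hbar}$ if $\mu$ is small.

Fix $\gamma'\in(\gamma,\min(\gamma'',2\gamma))$. By (5.6) and (5.7), for small $\mu$ the residual of $\Psi$ in (1.1) has norm $O(\varepsilon^2e^{-\gamma'/\hbar})$ in $L^1(\mathbb R_t;L^2)$.

As $t\to-\infty$, we have $F\to\phi$ and $\Theta+e_1(-\infty)s\to0$. So $\Psi$ satisfies (5.3), since only the tail of $G$ removed by $\kappa$ remains. Duhamel's formula shows that the exact solutions with data $\Psi(t_0)$ converge as $t_0\to-\infty$. This gives existence, and the same formula gives (5.4).

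As $t\to+\infty$, we have $(I-P_1)a_n\to0$ and $P_1\hat b^+\to0$. Also $F_N^-\to0$ by (5.2). Since $2\pi i\sigma C_+=1$, Hankel's formula gives $\|\Psi_N^+-\Psi^{\rm tr}\|\to0$. This proves (5.5). ∎

## 6. Asymptotics of the Transition

### 6.1 The Transmitted Wave

Write the exponential in (1.3) as $e^{iS_0/\hbar}$, and put $S=S_0+\Theta$ and $S_+=S_0+\Theta_+$. Let $s_+(y)$ be the crossing point near $s_+$ on the displaced line $s\omega+y$. The classical counterparts of $\chi_+$ and $\gamma$ on this line are
$$\chi^0(s,y)=i\int_{s_+(y)}^s(e_2-e_1)(s'\omega+y)\,ds',\qquad\gamma(y)=\operatorname{Re}\chi^0(0,y).$$
We abbreviate $\nabla\gamma=\nabla\gamma(0)$.

**Proposition 6.1.** *Let $v$ be sufficiently large. On the support of $\kappa$, the function $\operatorname{Im}S_+(t,\cdot)$ has a unique minimum point $x^*(t)$. This point follows a real classical orbit in the potential $e_2$, and the minimum value $\alpha^*$ is independent of $t$.*

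*Uniformly in $t$, and up to $O(\varepsilon e^{-\alpha^*/\hbar})$ in $L^2$, the wave $\Psi^{\rm tr}$ equals the Gaussian*
$$\frac{(\det\operatorname{Re}Q)^{1/4}}{(\pi\varepsilon^2)^{d/4}(\det A)^{1/2}}\;b_0^+\;\exp\frac i\hbar\Big(S_++\nabla S_+\cdot(x-x^*)+\tfrac12(x-x^*)\cdot\nabla^2S_+\,(x-x^*)\Big).$$
*Here $b_0^+$, $S_+$ and its derivatives are evaluated at $x^*(t)$. The norm of this Gaussian is $c^*e^{-\alpha^*/\hbar}$, with a constant $c^*>0$. As $v\to\infty$,*

$$\alpha^*=\gamma-\frac1{2v}\,\nabla\gamma\cdot(\operatorname{Re}Q)^{-1}\nabla\gamma+o(1/v).\tag{6.1}$$

Since $\alpha^*<\gamma'$, the errors in Theorem 5.1 are exponentially smaller than the transition. In particular, (5.5) shows that the transition amplitude is $(c^*+O(\varepsilon))e^{-\alpha^*/\hbar}$.

**Proof.** We have $\operatorname{Im}S_+=\bar z\cdot(\operatorname{Re}Q)z/(2\mu)+\operatorname{Im}\Theta_+$, and the $\eta$-derivatives of $\Theta_+$ are bounded uniformly in $t$ and $\mu$. So there is a unique minimum, at some $\eta^*(t)=O(\mu)$, and

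$$\operatorname{Im}S_+\ge\min\operatorname{Im}S_++c'|\eta-\eta^*|^2/\mu.\tag{6.2}$$

At the minimum, $\nabla S_+$ is real. The real orbit through this phase space point stays on the graph of $\nabla S_+$, because $S_+$ solves the Hamilton–Jacobi equation for $e_2$. This orbit is therefore $x^*(t)$. The Lagrangian is real along it, so $\operatorname{Im}S_+$ is constant there.

The same argument applies to $S$. Letting $t\to-\infty$ shows that $\min\operatorname{Im}S=0$.

The amplitude of $\Psi^{\rm tr}$ is $b_0^++O(\hbar)$. Taylor expansion in $\eta-\eta^*$, together with (6.2), gives the Gaussian.

Lemma 4.2 with $k(\zeta)=e^{-\zeta/\hbar}$ shows that $\Psi^{\rm tr}$ solves (1.1) with a time-integrable residual of exponentially small relative size. The cutoff is handled as in Theorem 5.1. By unitarity, $c^*$ is independent of $t$. Formula (6.1) is proved with Lemma 6.4 below. ∎

### 6.2 The Transition History

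Along the orbit $x^*$, equations (3.3) and (3.4) give

$$\frac{d\chi_+}{ds}=i(e_2-e_1)(x^*)+O(\mu^2).\tag{6.3}$$

Thus $\chi_+$ is real at exactly one time $s^*=O(\mu')$ on this orbit. Call its value there $\chi^*$. By (3.7), $\chi^*=\gamma+O(\mu')$.

**Theorem 6.2.** *Assume H1–H4 and let $v$ be sufficiently large. Let $\psi$ satisfy (1.1) and (5.3), and let $N=\lfloor\chi^*/\hbar\rfloor$. Then*
$$\sup_{t\in\mathbb R}\Big\|\psi-\Psi_N-\Psi_N^--\frac12\operatorname{erfc}\Big(\frac{i\sigma(\chi_+-\chi^*)}{\sqrt{2\hbar\chi^*}}\Big)\Psi^{\rm tr}\Big\|\le C\varepsilon\,e^{-\alpha^*/\hbar}.$$

**Proof.** Put $n=\chi^*/\hbar$ and $\zeta=\zeta_1+i\zeta_2=\chi_+/\chi^*-1$. Let $\theta=\min(1,|s-s^*|)$. Equations (6.3) and (3.7), with the bound on $\nabla\chi_+$, give
$$|\zeta_1|\le C(|\eta-\eta^*|+\mu'\theta),\qquad|\zeta_2|\ge c'\theta-C|\eta-\eta^*| .$$
Hence, for small $\mu$,

$$4\zeta_1^2-\tfrac14\log(1+\zeta_2^2/2)\le C|\eta-\eta^*|^2-c'\theta^2.\tag{6.4}$$

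Define
$$T(\zeta)=C_+e^{n(1+\zeta)}\mathcal R_{N+1}(n(1+\zeta)),\qquad E(\zeta)=\tfrac12\operatorname{erfc}\big(i\sigma\zeta\sqrt{n/2}\big).$$
Both functions pass from $0$ to $1$ as $\sigma\zeta_2$ increases. By Stirling's formula,
$$T'=\frac\sigma i\sqrt{\frac n{2\pi}}\,(1+O(1/n))\,(1+\zeta)^{n-N-1}e^{n(\zeta-\log(1+\zeta))},\qquad E'=\frac\sigma i\sqrt{\frac n{2\pi}}\,e^{n\zeta^2/2}.$$
For $|\zeta_1|\le1/4$,

$$\max\big\{\operatorname{Re}(\zeta-\log(1+\zeta)),\ \operatorname{Re}\zeta^2/2\big\}\le\zeta_1^2-\tfrac12\log(1+\zeta_2^2/2).\tag{6.5}$$

It follows that
$$|T'-E'|\le C\sqrt n\,\big(n^{-1}+|\zeta|+n|\zeta|^3\big)\,e^{n\zeta_1^2}(1+\zeta_2^2/2)^{-n/2}.$$
Integrating vertically from the nearer end of the line, we get
$$\sqrt n\,|T-E|+|E'|/\sqrt n\le Ce^{2n\zeta_1^2}(1+\zeta_2^2/2)^{-n/4}.$$
Together with (6.4), this gives, for $0\le u\le c$,
$$|T(\zeta+u/\chi^*)-E(\zeta)|\le C\big(\sqrt\hbar+u/\sqrt\hbar\big)\,e^{u/(2\hbar)}\,e^{C|\eta-\eta^*|^2/\hbar}.$$

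Now
$$\Psi_N^+-E\,\Psi^{\rm tr}=\kappa Ge^{i\Theta_+/\hbar}\,\frac1\hbar\int_0^ce^{-u/\hbar}\,\hat b^+(u)\big(T(\zeta+u/\chi^*)-E(\zeta)\big)du .$$
For small $\mu$, (6.2) absorbs the factor $e^{C|\eta-\eta^*|^2/\hbar}$. So the norm of this difference is $O(\sqrt\hbar\,e^{-\alpha^*/\hbar})$. Theorem 5.1 completes the proof. ∎

**Remark.** For classical nuclei $\chi_+-\chi^*=i\sigma\tau$, and the switching factor is Berry's $\frac12\operatorname{erfc}(-\tau/\sqrt{2\hbar\gamma})$. Here the argument is complex, and in general it varies by an amount of order one across the packet.

### 6.3 The Transient

Define the real constant

$$\mathcal K=\nabla\gamma\cdot\operatorname{Im}\int_0^{s_+}\nabla_y\chi^0(s,0)\,ds.\tag{6.6}$$

Exchanging $e_1$ and $e_2$ replaces $s_+$ by $\overline{s_+}$ and $\chi^0(s,y)$ by $\overline{\chi^0(\bar s,\bar y)}$. It therefore changes the sign of $\mathcal K$.

**Theorem 6.3.** *Under the hypotheses of Theorem 6.2, the following hold for sufficiently large $v$ and then sufficiently small $\varepsilon$.*

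*i) For $|t|\ge1/v$, we have $\|\Psi_N^-(t)\|\le e^{-(\alpha^*+c')/\hbar}$.*

*ii) If $\mathcal K<0$, then $\sup_t\|\Psi_N^-(t)\|\le e^{-(\alpha^*+|\mathcal K|/v^2)/\hbar}$. So $\Psi_N^-$ can be omitted in Theorem 6.2.*

*iii) If $\mathcal K>0$, then at the time $t=s^*/v$, for every $N$ with $|N\hbar-\gamma|\le c_2$,*
$$\|\psi-\Psi_N\|\ge e^{\mathcal K/(v^2\hbar)}\,e^{-\alpha^*/\hbar}.$$

The proof depends on which of the two crossing points has the smaller action.

**Lemma 6.4.** *As $\mu\to0$, formula (6.1) holds. For real $y$ and real $|s|\le1$,*
$$|\chi_+|-|\chi_-|=O(\mu|y|+\mu^2).$$
*If in addition $s=o(1)$ and $\eta-\eta^*=o(\mu)$, then*
$$|\chi_+|-|\chi_-|=2\mathcal K\mu^2+o(\mu^2).$$

**Proof of Theorem 6.3.** Let
$$\Phi_\pm=\operatorname{Im}S+\chi^*+\chi^*\log(|\chi_\pm|/\chi^*).$$
By (5.2), $|F_N^-|\le C\hbar^{-1}N!\,(\hbar/|\chi_-|)^{N+1}$. For $N=\lfloor\chi^*/\hbar\rfloor$, Stirling's formula then gives
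$$\|\Psi_N^-(t)\|\le\hbar^{-C}\exp\big(-\min_x\Phi_-/\hbar\big).$$
If $|s|\ge1$, then $|\chi_-|\ge\gamma+c'$ by (3.7). Since $\operatorname{Im}S\ge0$, this proves i).

For ii), note that $\Phi_+=\operatorname{Im}S_+-\chi^*\operatorname{Re}(\zeta-\log(1+\zeta))$. So (6.2), (6.4) and (6.5) give
$$\Phi_+\ge\alpha^*+c'\big(|\eta-\eta^*|^2/\mu+\theta^2\big).$$
Let $|s|\le1$. By Lemma 6.4, $\Phi_--\Phi_+=O(\mu|\eta-\eta^*|+\mu^2)$. If $|\eta-\eta^*|\ge\mu^{5/4}$ or $\theta\ge\mu^{1/2}$, it follows that $\Phi_-\ge\alpha^*+c'\mu^{3/2}$. In the remaining region, Lemma 6.4 gives $\Phi_--\Phi_+=2|\mathcal K|\mu^2+o(\mu^2)$. This proves ii).

For iii), take $s=s^*$ and $|x-x^*|\le\hbar$. On this ball,
$$\chi_+=\chi^*+O(\hbar),\qquad\operatorname{Im}S=\alpha^*-\chi^*+O(\hbar),\qquad|\chi_-|\le\chi^*-\tfrac32\mathcal K\mu^2 .$$
Insert (5.2) into $F_N^-$ and scale its integration variable by $\hbar$. Dominated convergence gives, uniformly for the stated $N$,
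$$F_N^-=C_-\,\frac{(N-1)!\,(\hbar/\chi_-)^N}{1-N\hbar/\chi_-}\,\big(b_0^-+o(1)\big).$$
By (5.1), $|F_N^+|\le C\hbar^{-1}N!\,(\hbar/\chi^*)^N$, which is exponentially smaller. Since $N!\,x^{-N}\ge e^{-x}$ for $x>0$, the norm of $\Psi_N^++\Psi_N^-$ on the ball is at least
$$\hbar^C\exp\big(-(\alpha^*-\tfrac32\mathcal K\mu^2)/\hbar\big).$$
Now (5.4) proves iii). ∎

**Remarks**

i) Suppose $\mathcal K\ne0$ and the hypotheses hold for both directions of the transition, as they do simultaneously when $m=2$. Then exactly one direction obeys the pure error function law.

ii) When $d=1$ we have $\nabla\gamma=0$, so $\mathcal K=0$. Theorem 6.2 and part i) of Theorem 6.3 still apply, but we have not decided whether the transient dominates in that case.

## 7. Technicalities

**Proof of Lemma 3.1.** Let $\pi(\tau)$ be the point of $\Gamma$ nearest to $\tau$. Choose $0<\theta_2<\theta_1$ with $\vartheta=\theta_1+\theta_2<1$ and $\theta_1l-\theta_2\int_\Gamma w\,|d\tau|>l'$. Define
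$$R(\tau,q)=\theta_1D-\theta_2\int_{\tau_*}^{\pi(\tau)}w\,|d\tau'|-\frac lr\,(|q|-r)_+,\qquad W_n=n!\,(\varpi_0/R)^n.$$
Then $R\le D$, and $R$ is $\vartheta$-Lipschitz in $\tau$. Also $R>l'$ for $|q|\le r$ and $\tau$ near $\Gamma$. It is therefore enough to prove by induction that

$$|u_n^\parallel|\le\mathsf CW_n,\qquad|u_n^\perp|\le\mathsf C\,wW_n\qquad\text{on }\{R>0\}.\tag{7.1}$$

We choose, in this order, an integer $J$, then $r$, $\mu$, a starting index $n_1$, and finally $\mathsf C$. A large $\mathsf C$ makes (7.1) true for $n\le n_1$.

Let $n>n_1$. Moving $\tau$ by $R/n$, or $q$ by $rR/(ln)$, changes $W_n$ and $w$ by bounded factors. By Cauchy's inequalities, a $\tau$-derivative therefore costs a factor $Cn/R$, and a $q$-derivative costs $Cn/(rR)$. Note also that $W_{n-1}\le W_nR/n$.

*The orthogonal component.* Write the first equation of (3.6), including its error, as $u_n^\perp=\varpi\partial_\tau u_{n-1}^\perp+g_n$. By the induction hypothesis,
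$$|g_n|\le C\big(\mathsf C/n+\mathsf C\mu'/r^2+C_0\big)\,wW_n,$$
and the same bound holds at the preceding indices. Iterating $J$ times gives

$$\big|u_n^\perp-\varpi^J\partial_\tau^Ju_{n-J}^\perp\big|\le C_J\big(\mathsf C/n+\mathsf C\mu'/r^2+C_0\big)\,wW_n.\tag{7.2}$$

The terms in which a derivative falls on $\varpi$ are included in $\mathsf C/n$.

We estimate the main term by Cauchy's inequality on the circle of radius $JR/n$. On that circle $R$ is at least $(1-\vartheta J/n)$ times its value at the center. Thus, as $n\to\infty$,
$$|\partial_\tau^Ju_{n-J}^\perp|\le(1+o(1))\,\varpi_0^{-J}\,J!\,J^{-J}e^{\vartheta J}\;\mathsf C\,wW_n .$$

Put $\theta_3=(1-\vartheta)/2$. For small $r$ and $\mu$, the bounded family of matrices $\varpi$ has spectral radius at most $\varpi_0e^{\theta_3/2}$. The resolvent formula then gives $\|\varpi^J\|\le C(\varpi_0e^{\theta_3})^J$, with $C$ independent of $J$. Since $J!\,J^{-J}\le e\sqrt J\,e^{-J}$, the main term is at most
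$$C\sqrt J\,e^{-\theta_3J}\;\mathsf C\,wW_n .$$
Choose $J$ so that this is at most $\frac12\mathsf CwW_n$. The subsequent choices of $\mu$, $n_1$ and $\mathsf C$ make the right side of (7.2) at most $\frac12\mathsf CwW_n$.

*The parallel component.* The second equation of (3.6) now gives
$$|\partial_\tau u_n^\parallel|\le C\big(\mathsf C+C_0+\mathsf C\mu'n/(r^2R)\big)\,wW_n .$$
Integrate along $\Gamma$ from $\tau_*$ to $\pi(\tau)$, and then along the segment to $\tau$. On this path $R$ decreases at a rate at least $\theta_2w$. So, for $j>1$,
$$\int wR^{-j}\,|d\tau'|\le\frac{R^{1-j}}{\theta_2(j-1)},$$
with $R$ on the right evaluated at the endpoint. Therefore
$$|u_n^\parallel|\le C\big(C_0+\mathsf C/n+\mathsf C\mu'/r^2\big)W_n\le\mathsf CW_n .$$
This closes the induction.

In the last part of the lemma, (7.1) holds by assumption on $\mathcal N_\rho\setminus\mathcal N_{\rho/2}$, for large $\mathsf C$. For a point outside $\mathcal N_\rho$, the integration path avoids $\mathcal N_\rho$, and the Cauchy discs avoid $\mathcal N_{\rho/2}$ when $n$ is large. The proof is otherwise unchanged. ∎

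**Proof of Lemma 3.3.** We drop the index $\pm$.

*The phase.* Near the crossing, $e=e_0+\lambda$ and $\lambda^2=\varrho$, where $e_0$ and $\varrho$ are holomorphic in $(s,z)$ and $\partial_s\varrho\ne0$. Along a trajectory,
$$2\lambda\dot\lambda=\mathsf D:=\partial_s\varrho+M\Pi\cdot\nabla\varrho\ne0 .$$
With $\lambda$ as the independent variable, (3.3) becomes the regular system
$$\frac{ds}{d\lambda}=\frac{2\lambda}{\mathsf D},\qquad\frac{dZ}{d\lambda}=\frac{2\lambda M\Pi}{\mathsf D},\qquad\frac{d\Pi}{d\lambda}=-\frac{2\lambda\nabla e_0+\nabla\varrho}{\mathsf D}.$$
So $s$, $Z$, $\Pi$ and $\Theta$ are holomorphic in $(\lambda,q)$ on a polydisc independent of $\mu$, and $Z=q+O(\mu')$. Thus $(\lambda,z)$ are also coordinates on this double cover. We take $\rho_0$ so small that the cover lies over $|s-s_\pm|\le\rho_0$.

At fixed $z$, $\partial_\lambda\Theta=2\lambda\,\partial_s\Theta/\partial_s\varrho$. By (3.4), $\partial_s\Theta$ is holomorphic in $\lambda$, with odd part $-\lambda(1+O(\mu^2))$. Hence the odd part of $\Theta$ is $\lambda^3$ times a nonvanishing holomorphic function of $(s,z)$. We can therefore write $i\Theta=\Theta_e+\frac23\xi^3$, with $\Theta_e$ and $\xi^2$ holomorphic in $(s,z)$. This gives $\chi=\frac43\xi^3$.

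*The formal ansatz.* By the standard Airy expansions [17, §10.4], the formal functions
$$\mathcal A=e^{\chi/2\hbar}\xi^{-1/2}U_1(\hbar/\chi),\qquad\mathcal B=e^{\chi/2\hbar}\xi^{1/2}U_2(\hbar/\chi)$$
satisfy $\hbar\,d\mathcal A/d(\xi^2)=\mathcal B$ and $\hbar\,d\mathcal B/d(\xi^2)=\xi^2\mathcal A$.

Consider $e^{\Theta_e/\hbar}(X\mathcal A+Y\mathcal B)$, and identify the pair $(X,Y)$ with the function $g=X+\xi Y$ on the cover. The operator $L$ acts on $g$ as $p_0+\hbar L_1+\hbar^2L_2$, where $L_1$ and $L_2$ preserve germs that are holomorphic at $\lambda=0$. The corresponding WKB amplitude has the form $\xi^{-1/2}(g+\hbar Kg+\cdots)$, with $K$ linear. This correspondence intertwines $p_0+\hbar L_1+\hbar^2L_2$ with $\mathcal P$.

Since $\det(e_0-H)$ vanishes simply, $p_0$ has corank one even at $\lambda=0$. Its adjugate is therefore $\mathbf r\,\mathbf l$, with a nonvanishing holomorphic column $\mathbf r$ and row $\mathbf l$. Taking the trace shows that $\mathbf l\,\mathbf r$ is $\lambda$ times a nonvanishing function. The equation $p_0g=g'$ has a holomorphic solution exactly when $\mathbf l\,g'=0$.

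Apply the intertwining relation at order $\hbar$ to $\beta\mathbf r$, with $\beta$ scalar. Since $p_0\mathbf r=0$ and $\mathbf l\,p_0=0$, we obtain

$$\mathbf l\,L_1(\beta\mathbf r)=\xi^{1/2}\,\mathbf l\,p_1(\xi^{-1/2}\beta\mathbf r)=\frac{i\,(\mathbf l\,\mathbf r)\,\mathsf D}{2\lambda}\,\partial_\lambda\beta\big|_q+(\mathbf l\,L_1\mathbf r)\,\beta.\tag{7.3}$$

This is a regular ordinary differential operator at $\lambda=0$.

We now work with germs at a point of $\{\lambda=0\}$. Suppose that $g_0,\dots,g_{n-1}$ are holomorphic, reproduce $a_0,\dots,a_{n-1}$, and satisfy the solvability condition for $g_n$. Solve
$$p_0g_n=-L_1g_{n-1}-L_2g_{n-2}.$$
By (7.3), we can add a holomorphic multiple of $\mathbf r$ to $g_n$ so that the next solvability condition holds.

The resulting WKB coefficient differs from $a_n$ by $\xi^{-1/2}\beta\mathbf r$, where $\beta$ is annihilated by (7.3). Hence $\beta$ is holomorphic, and we add $\beta\mathbf r$ to $g_n$.

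This proves the first formula in (3.8), order by order, near every point of the crossing set. A clockwise turn replaces $\xi$ by $e^{-i\pi}\xi$, and a counterclockwise turn replaces it by $e^{i\pi}\xi$. This gives the second formula.

*The bounds.* The Wronskian identity is $U_1(x)U_2(-x)+U_1(-x)U_2(x)=2$. It lets us solve (3.8) for $X$ and $Y$ in terms of $a$ and $b$ away from the crossing set. By the previous step, the resulting coefficients are single-valued and extend holomorphically across that set.

On the circle $|s-s_\pm|=\rho_0$ they are Gevrey, by Corollary 3.2 and because products of Gevrey series are Gevrey. The maximum principle in $s$ extends these bounds to the disc. ∎

**Proof of Lemma 4.2.** Write $e^{\chi/\hbar}\mathcal Pe^{-\chi/\hbar}=\tilde p_0+\hbar\tilde p_1+\hbar^2\tilde p_2$. These are the operators in the recursion for $b$. That recursion is equivalent to
$$\tilde p_0\hat b''+\tilde p_1\hat b'+\tilde p_2\hat b=0,\qquad\tilde p_0\hat b(0)=0,\qquad(\tilde p_0\hat b'+\tilde p_1\hat b)(0)=0 .$$
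By the chain rule and two integrations by parts, the expression in the lemma equals
$$\int_0^{\pm c}\big(k''\tilde p_0-k'\tilde p_1+k\,\tilde p_2\big)\hat b\,du=\Big[k'\,\tilde p_0\hat b-k\,(\tilde p_0\hat b'+\tilde p_1\hat b)\Big]_{u=\pm c}.$$
Corollary 3.2 gives $\tilde p_0\hat b=O(w)$. Finally, $\tilde p_0\hat b'+\tilde p_1\hat b=-\int_0^u\tilde p_2\hat b\,du'=O(w)$ by (3.2). ∎

**Proof of Lemma 4.3.** Consider the part of the region near $s_+$; the other part is symmetric. There $|\chi_-+u|>D$ for $u\in[-c,0]$, so $\tilde a_n^-$ obeys the required bound. Write $\chi=\chi_+$. We have $2c<|\chi|\le2\rho$ and $\operatorname{Re}\chi>-c$. So the ray $\chi+[0,\infty)$ stays away from $0$.

The Borel transform of $U_j(\hbar/\chi)$ is $V_j(\zeta)={}_2F_1(\beta_j,1-\beta_j;1;\zeta/\chi)$, with $\beta_1=1/6$ and $\beta_2=-1/6$. It is holomorphic off that ray. By [17, 15.3.10], for $|\zeta-\chi|<|\chi|$,
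$$V_j(\zeta)=-\frac{\sin\pi\beta_j}{\pi}\,V_j(\chi-\zeta)\log(\chi-\zeta)+\text{a holomorphic function}.$$
The Borel transform of $XU_1$ is
$$\hat X(0)V_1(\zeta)+\int_0^\zeta\hat X'(\zeta-\zeta')V_1(\zeta')\,d\zeta',$$
and similarly for $YU_2$. So $\hat a$ is holomorphic in the disc $|\zeta|<c_0/2$, cut along the ray.

The coefficient of the logarithm in such a convolution is the same convolution, based at $\chi$, with the coefficient of the logarithm in $V_j$. Since $\sin\pi\beta_j=\pm1/2$, the second formula in (3.8) identifies this coefficient:
$$\hat a(\zeta)=-C_+\,\hat b^+(\zeta-\chi)\log(\chi-\zeta)+\text{a holomorphic function},\qquad|\zeta-\chi|<c .$$

The Borel transform of $\tilde a^+$ is $C_+\int_0^c\hat b^+(u)(\chi+u-\zeta)^{-1}du$, which has the same singular part. By (4.1), the difference of the two transforms is holomorphic for $|\zeta|<D+c/4$. On the circle $|\zeta|=D+c/8$, both transforms are uniformly $O(1+|\log|\zeta-\chi||)$. Cauchy's formula on this circle proves the lemma. ∎

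**Proof of Lemma 6.4.** We use the variables $(s,y)$, in which the crossing set does not depend on $\mu$. Subtracting the Hamilton–Jacobi equations for $S$ and $S_\pm$ gives

$$\partial_s\chi_\pm=i(e_2-e_1)-\mathbf V\cdot\nabla\chi_\pm-\frac{i\mu^2}{2}(\nabla\chi_\pm)^2,\qquad\mathbf V=i\mu QA^{-1}y+\mu^2\nabla\Theta.\tag{7.4}$$

The function $\check\chi(s,y)=-\overline{\chi_-(\bar s,\bar y)}$ satisfies the same equation, with $\mathbf V$ replaced by $\check{\mathbf V}(s,y)=\overline{\mathbf V(\bar s,\bar y)}$. Both $\chi_+$ and $\check\chi$ vanish at $s_+(y)$.

As $\mu\to0$, dominated convergence in (3.3) gives
$$\nabla\Theta\to-\int_{-\infty}^s\nabla e_1(s'\omega+y)\,ds',$$
and this limit is real at real points. Likewise $\nabla\chi_+$ and $\nabla\check\chi$ tend to $\nabla\chi^0$. By the regular system in the proof of Lemma 3.3, the convergence is uniform up to the crossing. In particular,
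$$\mathbf V-\check{\mathbf V}=2i\mu(\operatorname{Re}Q)y+o(\mu|y|+\mu^2).$$
Integrating (7.4) from $s_+(y)$, we find

$$\begin{aligned}\chi_+&=\chi^0+O(\mu|y|+\mu^2),\\ \chi_+-\check\chi&=2i\mu(\operatorname{Re}Q)y\cdot\int_s^{s_+(y)}\nabla\chi^0\,ds'+o(\mu|y|+\mu^2).\end{aligned}\tag{7.5}$$

At real points $|\check\chi|=|\chi_-|$, so the first estimate on $|\chi_+|-|\chi_-|$ follows.

Next, $\operatorname{Im}S_+=\operatorname{Im}S+\operatorname{Re}\chi_+$, and $\nabla\operatorname{Im}\Theta=o(1)$ at real points. For $|s|\le1$, the minimum point $y^*$ therefore satisfies
$$(\operatorname{Re}Q)y^*=-\mu\nabla\gamma+o(\mu).$$
Since $\min\operatorname{Im}S=0$, we also have $\operatorname{Im}\Theta(0,0)=o(\mu)$. Evaluating $\operatorname{Im}S_+$ at $s=0$, $y=y^*$ now gives (6.1).

Finally, let $s=o(1)$ and $y=y^*+o(\mu)$. Then $\chi_+\to\gamma>0$, so
$$|\chi_+|-|\chi_-|=\operatorname{Re}(\chi_+-\check\chi)+o(\mu^2).$$
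By (7.5) and (6.6), this equals $2\mathcal K\mu^2+o(\mu^2)$. ∎

**Verification of the example.** For (1.2), H1, H2 and H4 are immediate, and $\tau'(s)=2(\delta^2+\tanh^2s)^{1/2}$.

On the half-strip $\{\operatorname{Re}s>0,\ 0<\operatorname{Im}s<\pi/2\}$, the function $\tanh^2s$ lies in the upper half-plane. Thus $\operatorname{Re}\tau'>0$, and $\tau$ is injective there. Put $u_0=\arctan\delta$. On the boundary, $\tau$ maps

- $[0,\infty)$ onto itself;
- $[0,iu_0]$ onto $[0,i\gamma]$, where $\gamma=\pi(\sqrt{1+\delta^2}-1)$;
- the rest of the left side onto $i\gamma+(-\infty,0]$;
- the top side onto the line $\operatorname{Im}\tau=\gamma+\pi$.

By reflection in the two axes, H3 holds with $\Lambda_0=\gamma+\pi$ and $s_\pm=\pm i\sigma u_0$.

Direct integration gives $\partial_{y_2}\chi^0(i\sigma u,0)=2\delta\arccos(\delta^{-1}\tan u)$ for $0\le u\le u_0$. Hence $\nabla\gamma=(0,\pi\delta)$, and
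$$\mathcal K=2\pi\sigma\delta^2\int_0^{u_0}\arccos(\delta^{-1}\tan u)\,du .$$
This has the sign of $\sigma$, which proves the assertions made in the Introduction. ∎
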